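# Short proofs of the Baudoin–Nualart limit theorems for planar fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of the skew-product decomposition of planar fractional Brownian motion with $H>1/2$, of its almost sure asymptotics, and of the central limit theorem for the weighted area. One deterministic inequality shows that the path avoids the origin and that its logarithm has integrable increments. The central limit theorem follows from the ergodic theorem after conditioning on one coordinate.

## 1. Introduction

Fix $H\in(\frac12,1)$ and $z_0\in\mathbb C\setminus\{0\}$. Let $W=W^1+iW^2$, where $W^1,W^2$ are independent continuous centred Gaussian processes with covariance
$$R(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).$$
Put $B=B^1+iB^2=z_0+W$. The following statement collects the main results of Baudoin and Nualart [2, Propositions 8, 16 and 22].

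**Theorem.**

**(a)** *Almost surely $B$ never vanishes and*
$$B_t=z_0\exp\Big(\int_0^t\frac{dB_s}{B_s}\Big),\qquad t\ge0 .$$
*For each $t$, this Riemann–Stieltjes integral equals the local divergence integral $\int_0^t\delta B_s/B_s$ almost surely.*

**(b)** *Almost surely, as $t\to\infty$,*
$$\frac1{\log t}\int_0^t\frac{dB_s}{B_s}\to H,\qquad 
\frac1{\log t}\int_0^t\frac{ds}{|B_s|^{1/H}}\to\frac{\Gamma(1-\frac1{2H})}{2^{1/(2H)}} .$$

**(c)** *Let $Z_t=\int_1^t s^{-2H}(B^2_s\,dB^1_s-B^1_s\,dB^2_s)$. As $t\to\infty$, $Z_t/\sqrt{\log t}$ converges in law to $N(0,\sigma^2)$, where*
$$\sigma^2=4H(2H-1)\int_0^1g(y)(1-y)^{2H-2}\,dy, \tag{1}$$
$$g(y)=y^{-2H}R(y,1)-H\log\frac1y-H\int_0^1(1-x)^{2H-1}\Big(x+\frac y{1-y}\Big)^{-2H}dx .$$

### Previous proofs

The only proofs of (b) and (c) that I know are those in [2].

There, (a) rests on the Itô formula for divergence integrals and on a separate proof that points are polar. Part (b) applies the ergodic theorem to scaling. It obtains the required integrability from fractional integration by parts and estimates of fractional derivatives, and it quotes the transience of $B$. Part (c) takes about five pages. Repeated Malliavin integration by parts yields a partial differential equation, with a remainder, for the characteristic function, and this equation is analysed as $t\to\infty$.

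Later work on planar Gaussian processes includes the variance of the area for smooth processes [7], and central limit theorems for the winding number when at least one coordinate is differentiable [1, 4]. Neither coordinate is differentiable here. One could also approach (c) through the fourth moment theorem [9], which would need a fourth cumulant estimate in addition to the variance asymptotics.

### What is new

The statement is unchanged. The proof has three simplifications.

1. A deterministic counting lemma replaces both the polarity argument and the fractional calculus.
2. Time reversal identifies the real and imaginary parts of the first limit in (b) together. Transience becomes a consequence of the proof.
3. Given one coordinate, the main term of $Z_t$ is exactly Gaussian, and its normalised variance is an ergodic average. Thus (c) needs no Malliavin calculus, differential equation, cumulant estimate or other central limit theorem. The argument also gives the shorter formula $\sigma^2=8\int_0^\infty r'(u)^2du$, with $r$ as in (2) below.

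The idea of using the ergodic theorem in (b) is from [2]. The passage to a stationary process is Lamperti's [6], and was used for windings in [3, 5]. Conditioning on one coordinate is a classical way to study Lévy's area for Brownian motion. The non-vanishing part of our lemma is in the spirit of Bulinskaya's lemma on zeros of random functions.

### Tools

We use three classical results.

* **Kolmogorov's criterion** [10, Theorem I.2.1]. If a continuous Gaussian process on a compact interval satisfies $E|x_t-x_s|^2\le C|t-s|^{2H}$, then its $\gamma$-Hölder seminorm has all moments for each $\gamma<H$.
* **Young integration** [11]. Riemann–Stieltjes integrals between Hölder paths of order greater than $1/2$ exist and obey the ordinary rules of calculus.
* **Birkhoff's theorem.** Time averages of an integrable functional of a stationary ergodic process converge to its mean, almost surely and in $L^1$.

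Basic properties of the divergence operator are needed only for the last sentence of (a). That sentence is proved in Section 6 and is not used elsewhere.

## 2. The stationary process

Set
$$X_u=U_u+iV_u=e^{-Hu}W_{e^u},\qquad u\in\mathbb R .$$
Then $U$ and $V$ are independent centred stationary Gaussian processes, each with covariance function
$$r(u)=e^{-Hu}R(e^u,1)=\cosh(Hu)-\tfrac12\,|2\sinh(u/2)|^{2H}. \tag{2}$$

Near $0$, the last term is $|u|^{2H}$ times a smooth function. In particular, Kolmogorov's criterion applies to $X$. For $u>0$,
$$r(u)=\tfrac12e^{-Hu}+\tfrac12e^{Hu}\big(1-(1-e^{-u})^{2H}\big),$$
so the binomial series shows that $r,r',r''$ are $O(e^{-(1-H)u})$ as $u\to\infty$. Since $2H>1$, it follows that
$$r'\text{ is absolutely continuous on }\mathbb R,\qquad r'(0)=0,\qquad r''\in L^1(\mathbb R). \tag{3}$$

The process $X$ is mixing. Indeed, let $S_h$ be the time shift, and let $F_1,F_2$ be of the form $e^{iY}$, with $Y$ a finite real linear combination of values of $U$ and $V$. Since $r(h)\to0$, we have $E[F_1\,(F_2\circ S_h)]\to EF_1\,EF_2$, and such variables span a dense subspace of $L^2$. Hence Birkhoff's theorem applies in both integer and continuous time.

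Finally, polar coordinates give
$$E|X_0|^{-a}=\int_0^\infty\rho^{1-a}e^{-\rho^2/2}\,d\rho=2^{-a/2}\,\Gamma(1-a/2),\qquad 0<a<2. \tag{4}$$

## 3. A counting lemma and the skew product

Fix $p$ with $1/H<p<2$. The paths of $B$, $W$ and $X$ are locally Hölder of order $1/p>1/2$.

**Lemma.** *Let $x:[a,b]\to\mathbb C$ satisfy*
$$x_a\neq0,\qquad |x_t-x_s|^p\le K|t-s|,\qquad J:=\int_a^b|x_s|^{-p}\,ds<\infty .$$
*Then $x$ has no zero, and any continuous logarithm of $x$ satisfies*
$$\sup_{a\le t\le b}|\log x_t-\log x_a|\le1+3^pKJ .$$

*Proof.* Put $t_0=a$. Let $t_{k+1}$ be the first time $t>t_k$ at which $|x_t-x_{t_k}|=\frac12|x_{t_k}|$, if there is one. Inductively, $x_{t_k}\ne0$. For each completed step $[t_k,t_{k+1}]$ we have
$$K(t_{k+1}-t_k)\ge\big(\tfrac12|x_{t_k}|\big)^p,\qquad |x_s|\le\tfrac32|x_{t_k}|\quad(t_k\le s\le t_{k+1}).$$
Therefore $K\int_{t_k}^{t_{k+1}}|x_s|^{-p}ds\ge3^{-p}$. So $[a,b]$ consists of at most $3^pKJ$ completed steps and one final piece.

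On each of these intervals, $|x_t/x_{t_k}-1|\le\frac12$, where $t_k$ is the left endpoint. Hence $x_t\ne0$ there, and $|\log x_t-\log x_{t_k}|\le\log2<1$. Summing over the intervals proves the lemma. ∎

**Proof of the formula in (a).** Let $0<a<b$ be rational. The densities of $B_s$, $a\le s\le b$, are uniformly bounded. Since $p<2$, this gives $E\int_a^b|B_s|^{-p}ds<\infty$. Also $B_a\neq0$ almost surely. By the lemma, $B$ almost surely has no zero on any such interval, and hence no zero at all. The same argument shows that $W$ has no zero on $(0,\infty)$, so $X$ has none.

Let $\ell$ be the continuous logarithm of $B/z_0$ with $\ell_0=0$. Along partitions $(s_j)$ of $[0,t]$ with mesh tending to zero,
$$\ell_{s_{j+1}}-\ell_{s_j}=\frac{B_{s_{j+1}}-B_{s_j}}{B_{s_j}}+O\big((s_{j+1}-s_j)^{2/p}\big).$$
Since $2/p>1$, summing gives $\ell_t=\int_0^tdB_s/B_s$. ∎

## 4. Proof of (b)

Let $L$ be a continuous logarithm of $X$, and set
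$$\xi_n=L_{n+1}-L_n,\qquad M_n=\sup_{n\le u\le n+1}|L_u-L_n| .$$
These variables do not depend on the branch, and $(\xi_n,M_n)=(\xi_0,M_0)\circ S_n$.

Apply the lemma to $X$ on $[0,1]$, with the smallest admissible $K$. By Kolmogorov's criterion, $K$ has all moments. For $1<q<2/p$, Jensen's inequality and (4) give $EJ^q\le E|X_0|^{-pq}<\infty$. By Hölder's inequality,
$$E|\xi_0|\le EM_0\le1+3^pE[KJ]<\infty .$$

Since $r$ is even, the reversal $u\mapsto1-u$ preserves the law of $X$. It changes the sign of $\xi_0$, so $E\xi_0=0$. Birkhoff's theorem gives $L_n/n\to0$ almost surely. Also $M_n/n\to0$ by Borel–Cantelli, because $\sum_nP(M_0>\varepsilon n)<\infty$ for every $\varepsilon>0$. Thus
$$L_u/u\to0\quad\text{almost surely as }u\to\infty. \tag{5}$$

Now $W_t=\exp(H\log t+L_{\log t})$. By (5), $|W_t|\to\infty$, and so $B_t/W_t\to1$. The function $\ell_t-H\log t-L_{\log t}$ is a continuous logarithm of $B_t/(z_0W_t)$, which has a nonzero limit. This function is therefore bounded on $[1,\infty)$. With (5), we obtain $\ell_t/\log t\to H$, the first limit.

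For the second limit, Birkhoff's theorem and (4) give
$$\frac1{\log t}\int_1^t\frac{ds}{|W_s|^{1/H}}=\frac1{\log t}\int_0^{\log t}\frac{du}{|X_u|^{1/H}}\longrightarrow\frac{\Gamma(1-\frac1{2H})}{2^{1/(2H)}}\quad\text{almost surely}.$$
We may replace $W$ by $B$ because $B_s/W_s\to1$. The integral of $|B|^{-1/H}$ over $[0,1]$ is finite and does not affect the limit. ∎

## 5. Proof of (c)

**Reduction.** Put $T=\log t$. Replacing $B$ by $W$ changes $Z_t$ by at most $|z_0|$ times the modulus of
$$\int_1^ts^{-2H}dW_s=t^{-2H}W_t-W_1+2H\int_1^ts^{-2H-1}W_s\,ds .$$
This is bounded in $L^2$, since $\|W_s\|_2=\sqrt2\,s^H$.

Next substitute $s=e^u$ and $dW_{e^u}=e^{Hu}(dX_u+HX_u\,du)$. The $du$ terms cancel, leaving
$$\int_1^t\frac{W^2_s\,dW^1_s-W^1_s\,dW^2_s}{s^{2H}}=\int_0^T(V\,dU-U\,dV)=2\int_0^TV\,dU-U_TV_T+U_0V_0 .$$
So, with $I_T=\int_0^TV\,dU$, the difference $Z_t-2I_T$ is bounded in $L^2$.

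**Conditioning.** By (3),
$$E[(U_b-U_a)(U_d-U_c)]=-\int_a^b\!\!\int_c^dr''(u-v)\,dv\,du .$$
Given $V$, the Riemann sums for $I_T$ are therefore centred Gaussian. By dominated convergence, their conditional variances tend to
$$Q_T=-\int_0^T\!\!\int_0^TV_uV_v\,r''(u-v)\,du\,dv\ \ge0 .$$
Hence the conditional law of $I_T$ given $V$ is $N(0,Q_T)$.

**Averaging.** Write
$$\frac{Q_T}T=-2\int_0^\infty r''(h)A_T(h)\,dh,\qquad A_T(h)=\frac1T\int_0^{(T-h)^+}V_uV_{u+h}\,du .$$
For each fixed $h$, Birkhoff's theorem gives $E|A_T(h)-r(h)|\to0$. Moreover $E|A_T(h)-r(h)|\le2$, and $r''$ is integrable. By dominated convergence and an integration by parts,
$$\frac{Q_T}T\ \xrightarrow{\ L^1\ }\ -2\int_0^\infty r''(h)r(h)\,dh=2\int_0^\infty r'(h)^2\,dh .$$
Consequently, for every real $\lambda$,
$$E\,e^{2i\lambda I_T/\sqrt T}=E\,e^{-2\lambda^2Q_T/T}\longrightarrow\exp\Big(-4\lambda^2\int_0^\infty r'(h)^2dh\Big).$$
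This proves
$$\frac{Z_t}{\sqrt{\log t}}\ \xrightarrow{\ \text{law}\ }\ N\Big(0,\ 8\int_0^\infty r'(h)^2dh\Big). \tag{6}$$

**Agreement with (1).** We have $\partial_\theta R(\theta,1)=H(\theta^{2H-1}+(1-\theta)^{2H-1})$ on $(0,1)$. Substituting $\theta=y+(1-y)x$ in the definition of $g$ therefore gives
$$g(y)=y^{-2H}R(y,1)-\int_y^1\theta^{-2H}\,\partial_\theta R(\theta,1)\,d\theta .$$
Since $R(e^{-u},1)=e^{-Hu}r(u)$, the function $G(u)=g(e^{-u})$ satisfies
$$G(u)=e^{Hu}r(u)+\int_0^ue^{Hv}\big(r'(v)-Hr(v)\big)dv .$$
Thus $G(0)=1$ and $G'(u)=2e^{Hu}r'(u)$. Differentiating $e^{Hu}r(u)=R(e^u,1)$ gives
$$m(u):=H\big(1-(1-e^{-u})^{2H-1}\big)=e^{-Hu}\big(r'(u)+Hr(u)\big).$$
Put $y=e^{-u}$ in (1) and integrate by parts. There is no boundary term at infinity, because $G(u)=O(e^{Hu})$ and $m(u)=O(e^{-u})$. Using $\int_0^\infty rr'=-\frac12$, we get
$$\sigma^2=-4\int_0^\infty Gm'=4H+8\int_0^\infty r'(r'+Hr)=8\int_0^\infty (r')^2 .$$
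Together with (6), this proves (c). ∎

## 6. The divergence form of (a)

Let $\mathcal H$ be the completion of the step functions on $[0,t]$ for the inner product
$$\langle\varphi,\psi\rangle=H(2H-1)\int_0^t\!\!\int_0^t\varphi(s)\psi(v)\,|s-v|^{2H-2}\,ds\,dv, \tag{7}$$
so that $\langle\mathbf 1_{[0,s]},\mathbf 1_{[0,v]}\rangle=R(s,v)$. Let $D$ and $\delta$ be the derivative and divergence operators of $(W^1,W^2)$ over $\mathcal H^2=\mathcal H\oplus\mathcal H$, extended complex-linearly. Write $W(h)$ for the Wiener integral of $h\in\mathcal H^2$. We recall three basic facts [8, Section 1.3].

* For $F\in\mathbb D^{1,2}$ and deterministic $h$, one has $\delta(Fh)=F\,W(h)-\langle DF,h\rangle$.
* The map $\delta:\mathbb D^{1,2}(\mathcal H^2)\to L^2$ is continuous.
* Suppose $w=w_n$ on $\Omega_n$, where $w_n\in\mathbb D^{1,2}(\mathcal H^2)$ and $\Omega_n\uparrow\Omega$ almost surely. Then the local divergence is well defined by $\delta(w)=\delta(w_n)$ on $\Omega_n$.

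By definition, $\int_0^t\delta B_s/B_s$ is the local divergence of $w(s)=B_s^{-1}(1,i)$.

Let $\Omega_n=\{\min_{[0,t]}|B|>1/n\}$. By Section 3, $\Omega_n\uparrow\Omega$ almost surely. Fix $n$, and choose a smooth $f:\mathbb C\to\mathbb C$, bounded with bounded derivatives, such that $f(z)=1/z$ for $|z|>1/n$. Put $w_n(s)=f(B_s)(1,i)$. For a partition $\pi=(s_j)$ of $[0,t]$, put $w_n^\pi(s)=w_n(s_j)$ on $(s_j,s_{j+1}]$. The first fact gives
$$\delta(w_n^\pi)=\sum_jf(B_{s_j})(B_{s_{j+1}}-B_{s_j})-\sum_j(\partial_xf+i\partial_yf)(B_{s_j})\,\big\langle\mathbf 1_{[0,s_j]},\mathbf 1_{(s_j,s_{j+1}]}\big\rangle .$$
On $\Omega_n$, the second sum vanishes by the Cauchy–Riemann equation, and the first tends to $\int_0^tdB_s/B_s$ as the mesh tends to zero.

For $s\in(s_j,s_{j+1}]$, the quantities $f(B_{s_j})$ and $D_vf(B_{s_j})=\nabla f(B_{s_j})\mathbf 1_{\{v\le s_j\}}$ are uniformly bounded. They converge almost everywhere to $f(B_s)$ and $\nabla f(B_s)\mathbf 1_{\{v\le s\}}$. The kernel in (7) is integrable, so dominated convergence gives $w_n^\pi\to w_n$ in $\mathbb D^{1,2}(\mathcal H^2)$. By the second fact, $\delta(w_n)=\int_0^tdB_s/B_s$ almost surely on $\Omega_n$. The third fact now completes the proof of (a), and of the theorem. ∎
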